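\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Holonomy of nilpotent Higgs bundles\\[2mm] without the WKB theorem}
\end{center}
\begin{center}
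Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
Schulz proved that along the real twistor line of a nilpotent $\SL(2,\C)$-Higgs bundle that is not fixed by the $\C^\times$-action, the trace of the holonomy around a suitable loop is asymptotic to a non-zero multiple of $\exp(\zeta^{-1/2}Z)$, with $\Re Z>0$. We give a short elementary proof. In a frame that is canonical up to sign, the family is an explicitly solvable connection plus a term that tends to zero, so variation of constants replaces the WKB theorem. The loop comes from the pigeonhole principle. The proof also shows that the multiple is $\pm1$ and that the relative error is $O(\zeta^{1/2})$.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Flat connections with a nilpotent leading term}

Let $(\delbar_E,\phi)$ be a polystable $\SL(2,\C)$-Higgs bundle on a compact connected Riemann surface $C$, with harmonic metric $h$ and Chern connection $D_h$. Its \emph{real twistor line} is the family of flat connections
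\begin{equation}\label{eq:twistor}
\nabla_\zeta=\zeta^{-1}\phi+D_h+\zeta\phi^{\dagger_h},\qquad \zeta\in\C^\times .
\end{equation}
More generally, by a \emph{flat family} we mean a family
\begin{equation}\label{eq:family}
D_\epsilon=\epsilon^{-1}\phi+D+\epsilon\psi,\qquad \epsilon\in\C^\times,
\end{equation}
of flat $\SL(2,\C)$-connections, where $\phi$ and $\psi$ are traceless $\End(E)$-valued forms of types $(1,0)$ and $(0,1)$.

For generic $\phi$, holonomies grow exponentially in $\epsilon^{-1}$ as $\epsilon\searrow0$, at a rate given by the eigenvalues of $\phi$. Schulz \cite{Sch22} showed that for nilpotent $\phi$ the growth is exponential in $\epsilon^{-1/2}$ instead. It is governed by a holomorphic quadratic differential $q$, which is defined by
\[
\phi(Ds)=q\,s\qquad\text{for local holomorphic sections $s$ of }\ker\phi .
\]
A \emph{WKB curve} is a loop $\gamma$ along which a single-valued branch of $\sqrt q$ has positive real part, and its \emph{period} is $Z_\gamma=\int_\gamma\sqrt q$; see Definition~\ref{def:wkb}.

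\subsection{Main results}

We reprove the main theorem of \cite{Sch22} in both of the forms stated there. The first concerns an arbitrary flat family and an arbitrary WKB curve \cite[Theorem 3.7]{Sch22}.

\medskip
\noindent\textbf{Theorem \ref{thm:general}} \textit{Let $D_\epsilon$ be a flat family with $\phi$ non-zero and nilpotent, and suppose that $q\not\equiv0$. Then WKB curves exist, and for each WKB curve $\gamma$ there is a sign $\kappa_\gamma\in\{\pm1\}$ such that}
\[
\Tr\Hol_\gamma(D_\epsilon)\cdot\exp(-\epsilon^{-1/2}Z_\gamma)=\kappa_\gamma+O(\epsilon^{1/2})\qquad(\epsilon\searrow0).
\]

The second is the form given in the introduction of that paper.

\medskip
\noindent\textbf{Theorem \ref{thm:twistor}} \textit{Let $\nabla_\zeta$ be the real twistor line of a nilpotent $\SL(2,\C)$-Higgs bundle that is not fixed by the action $\xi\cdot(\delbar_E,\phi)=(\delbar_E,\xi\phi)$ of $\C^\times$. Then WKB curves exist, and each of them satisfies $\Re Z_\gamma>0$ and}
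\[
\lim_{\zeta\searrow0}\Tr\Hol_\gamma(\nabla_\zeta)\cdot\exp(-\zeta^{-1/2}Z_\gamma)=\pm1 .
\]

In \cite{Sch22} the conclusion is that these limits exist and are non-zero. Their value and the rate of convergence are by-products of the present proof.

The original argument splits $E$ into $\ker\phi$ and its orthogonal complement and rescales the summands. This gives a family $\epsilon^{-1/2}\Phi+D'+O(\epsilon^{1/2})$ whose leading term, the \emph{secondary Higgs field}, has eigenvalues $\pm\sqrt q$. Two outside results then do the main work. One is the WKB theorem of Gaiotto--Moore--Neitzke \cite{GMN13}, proved by Mochizuki in the appendix of \cite{BDHH21}. It shows that the part of $D'$ which mixes the eigenlines of $\Phi$ disappears in the limit, although it is not small. The other is the recurrence of trajectories of a quadratic differential \cite{Str84}, which supplies a WKB curve. Dimakis--Schulz \cite{DS24} rely on the same two results, and we know of no other proof of the theorem. Its intended application, Simpson's closedness conjecture, was recently proved in all ranks by Hu \cite{Hu26}, using determinant line bundles rather than holonomy asymptotics.

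We need neither result. As a complement to $\ker\phi$ we take the line spanned by the \emph{derivative} of a suitably normalized section of $\ker\phi$. In the resulting frame the family reads
\[
d+\epsilon^{-1/2}\sqrt q\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\epsilon^{1/2}).
\]
The connection matrix has no term of order $\epsilon^0$, and its leading term is a multiple of a constant matrix. One application of variation of constants therefore finishes the analysis. To find a WKB curve, we cover the spectral curve by finitely many discs and apply the pigeonhole principle.

Several of the ideas are borrowed. The differential $q$, the rescaling by $\epsilon^{1/2}$ and the use of unitarity to show $q\not\equiv0$ are in \cite{Sch22}; we prove what we use. The frame is a version of the Liouville normal form of a second order equation, and the integral equation is the standard one for such equations \cite[Chapter 6]{Olv74}. Holonomy expansions in $\zeta^{1/2}$ go back to Hitchin's work on harmonic tori \cite{Hit90}. Heller \cite{Hel15} obtained trace asymptotics for constant mean curvature surfaces of higher genus with simple umbilics, working as we do on the double cover defined by the quadratic differential. Finally, the existence of WKB curves is a special case of the transitivity of harmonic $1$-forms, due to Calabi \cite{Cal69} for non-degenerate zeros; see \cite{Vol07} for a general proof by Poincar\'e recurrence.

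\subsection{Generalizations}

Schulz also treats the conformal limit when the underlying vector bundle is stable, and Dimakis--Schulz \cite{DS24} remove this restriction by studying traces as entire functions of the parameter. We recover both results, the second by comparing the degrees of two line bundles. The higher rank and parabolic constructions in the later sections of \cite{Sch22} are not considered here.

\medskip
\noindent\textbf{Structure:} Section~\ref{sec:q} introduces $q$ and WKB curves. Section~\ref{sec:main} constructs the frame and proves the two theorems, using the loop found in Appendix~\ref{app:loops}. Section~\ref{sec:CL}, on the conformal limit, is not needed for either theorem.

\section{The geometry of a nilpotent family}\label{sec:q}

Fix a flat family \eqref{eq:family} with $\phi$ non-zero and nilpotent. Write $\pair{\cdot}{\cdot}$ for the $D$-parallel alternating form that trivializes $\det E$, and give $E$ the holomorphic structure $\delbar_E=D^{0,1}$. The coefficients of $\epsilon^{-1}$ and $\epsilon^0$ in the curvature of $D_\epsilon$ give
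\begin{equation}\label{eq:flat}
\delbar_E\phi=0,\qquad F_D=-\phi\wedge\psi-\psi\wedge\phi .
\end{equation}

\subsection{The quadratic differential}

The kernel sheaf of $\phi$ is a holomorphic line subbundle $L\subset E$, and it contains the image of $\phi$. A nowhere vanishing local holomorphic section $s$ of $L$ therefore determines $(1,0)$-forms $\theta_s$ and $\omega_s$ by
\begin{equation}\label{eq:theta}
\phi v=\theta_s\,\pair{s}{v}\,s\quad(v\in E),\qquad \omega_s=\pair{s}{Ds}.
\end{equation}
The form $\theta_s$ is holomorphic with isolated zeros. We have $\theta_{fs}=f^{-2}\theta_s$ and $\omega_{fs}=f^2\omega_s$, so
\[
q:=\theta_s\,\omega_s
\]
is a global section of $K_C^2$. By \eqref{eq:theta} it satisfies $\phi(Ds)=q\,s$.

\begin{lem}\label{lem:q}
The differential $q$ is holomorphic. If $q\equiv0$, then $D$ preserves $L$.
\end{lem}

\begin{proof}
We have $d\omega_s=\langle Ds\wedge Ds\rangle+\pair{s}{F_Ds}$. The first term vanishes because $Ds$ has type $(1,0)$. The second vanishes because $F_Ds=-\phi\wedge\psi s$ takes values in $L$. Thus $\omega_s$ is a closed $(1,0)$-form, hence holomorphic. If $q\equiv0$ then $\omega_s\equiv0$, which says that $Ds$ takes values in $L$.
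\end{proof}

\begin{lem}\label{lem:fixed}
If $L$ has a holomorphic complement, then $(\delbar_E,\phi)$ is a $\C^\times$-fixed point. This is the case if $D$ is unitary and $q\equiv0$.
\end{lem}

\begin{proof}
The automorphism acting by $\xi^{1/2}$ on $L$ and by $\xi^{-1/2}$ on the complement conjugates $\phi$ to $\xi\phi$. If $D$ is unitary and $q\equiv0$, then $D$ preserves $L$ and hence $L^\perp$, so $L^\perp$ is holomorphic.
\end{proof}

\subsection{WKB curves}

Suppose that $q\not\equiv0$. Let $\pi:\Sigma\to C$ be the compact, possibly disconnected, Riemann surface of $\sqrt q$. It carries a holomorphic $1$-form $\lambda$ with $\lambda^2=\pi^*q$. On $\Sigma^\circ=\{\lambda\neq0\}$ the map $\pi$ is a local biholomorphism. We pull $E$ and $D_\epsilon$ back to $\Sigma^\circ$ without changing notation.

\begin{deff}\label{def:wkb}
A piecewise smooth path $\gamma:[0,1]\to\Sigma$ is \emph{ascending} if $\Re\lambda(\dot\gamma)>0$ everywhere, including for the one-sided derivatives at corners. A \emph{WKB curve} is a closed ascending path, or its projection to $C$. Its \emph{period} is $Z_\gamma=\int_\gamma\lambda$.
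\end{deff}

A WKB curve lies in $\Sigma^\circ$ and has $\Re Z_\gamma>0$. Its holonomy is the same on $\Sigma^\circ$ as on $C$.

\begin{rmk}
These notions agree with those of \cite{Sch22}. The secondary Higgs field there is $\Phi=\phi+A_{-1}$, where $A_{-1}$ is the component of $D$ that maps $L$ to $L^\perp$. It is traceless and $\Phi^2s=\phi(Ds)=q\,s$, so its eigenvalues are $\pm\sqrt q$. Hence $\Phi$ is non-nilpotent exactly when $q\not\equiv0$, and $\Sigma$ is the normalization of its spectral curve. To choose an eigenvalue of $\Phi$ with positive real part along a loop in $C$ is to lift that loop to a closed ascending path.
\end{rmk}

\section{Nilpotent holonomy asymptotics}\label{sec:main}

\subsection{A canonical frame}

\begin{prop}\label{prop:frame}
Suppose that $q\not\equiv0$. Near each point of $\Sigma^\circ$ there is a frame $(e_1,e_2)$ of $E$ with $\pair{e_1}{e_2}=1$, unique up to an overall sign, in which
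\begin{equation}\label{eq:normal}
\phi=\begin{pmatrix}0&\lambda\\0&0\end{pmatrix},\qquad
D=d+\begin{pmatrix}0&\alpha\\ \lambda&0\end{pmatrix}
\end{equation}
for some $1$-form $\alpha$.
\end{prop}

\begin{proof}
The form $\theta_s$ has no zeros where $q\neq0$, and $\theta_{fs}=f^{-2}\theta_s$. So there is a local holomorphic section $e_1$ of $L$ with $\theta_{e_1}=\lambda$, unique up to sign. Since $De_1$ has type $(1,0)$, we can define $e_2$ by $De_1=\lambda e_2$. Both choices are forced by \eqref{eq:normal}, which proves uniqueness.

From $\lambda^2=\theta_{e_1}\omega_{e_1}=\lambda^2\pair{e_1}{e_2}$ we get $\pair{e_1}{e_2}=1$, and then $\phi e_2=\lambda e_1$ by \eqref{eq:theta}. Differentiating $\pair{e_1}{e_2}=1$ gives $\pair{e_1}{De_2}=-\lambda\pair{e_2}{e_2}=0$. Hence $De_2=\alpha e_1$ for some $\alpha$.
\end{proof}

Put $\delta=\epsilon^{1/2}>0$, and let $\psi_{ij}$ be the entries of $\psi$ in this frame. Passing to the frame $(e_1,\delta e_2)$ multiplies upper right entries by $\delta$ and lower left entries by $\delta^{-1}$. The family becomes
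\begin{equation}\label{eq:rescaled}
D_\epsilon=d+\delta^{-1}\lambda\,\sigma+\delta R_\delta,\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
R_\delta=\begin{pmatrix}\delta\psi_{11}&\alpha+\delta^2\psi_{12}\\ \psi_{21}&\delta\psi_{22}\end{pmatrix}.
\end{equation}

\subsection{The trace of the holonomy}

\begin{thm}\label{thm:general}
Let $D_\epsilon$ be a flat family with $\phi$ non-zero and nilpotent, and suppose that $q\not\equiv0$. Then WKB curves exist, and for each WKB curve $\gamma$ there is a sign $\kappa_\gamma\in\{\pm1\}$ such that
\[
\Tr\Hol_\gamma(D_\epsilon)\cdot\exp(-\epsilon^{-1/2}Z_\gamma)=\kappa_\gamma+O(\epsilon^{1/2})\qquad(\epsilon\searrow0).
\]
\end{thm}

\begin{proof}
Existence is Proposition~\ref{prop:loop}. Given $\gamma$, continue the frame $(e_1,e_2)$ along it. By uniqueness the frame returns multiplied by a sign $\kappa_\gamma$. Let $Y(t)$ be the matrix of parallel transport along $\gamma|_{[0,t]}$ in the frame $(e_1,\delta e_2)$, so that
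\[
\Tr\Hol_\gamma(D_\epsilon)=\kappa_\gamma\Tr Y(1).
\]
Set $w(t)=\int_0^t\gamma^*\lambda$ and $R(t)=R_\delta(\dot\gamma(t))$. In the operator norm, $\|R(t)\|\le B$ with $B$ independent of $t\in[0,1]$ and $\delta\in(0,1]$. By \eqref{eq:rescaled}, the matrix $X=e^{-w/\delta}Y$ solves
\[
\dot X=-\delta^{-1}\dot w\,(I+\sigma)X-\delta RX,\qquad X(0)=I.
\]
Variation of constants gives
\begin{equation}\label{eq:duhamel}
X(t)=U(t,0)-\delta\int_0^tU(t,u)R(u)X(u)\,du,\qquad
U(t,u)=\exp\Big(-\frac{w(t)-w(u)}{\delta}(I+\sigma)\Big).
\end{equation}
The matrix $I+\sigma$ is real symmetric with eigenvalues $0$ and $2$. So $U(t,u)$ has an orthonormal eigenbasis, with eigenvalues $1$ and $e^{-2(w(t)-w(u))/\delta}$. Since $\Re w$ is increasing, $\|U(t,u)\|=1$ for $u\le t$.

By \eqref{eq:duhamel}, the number $N=\max_t\|X(t)\|$ satisfies $N\le1+\delta BN$. For $\delta B\le\frac12$ this gives $N\le2$, and then $\|X(1)-U(1,0)\|\le2B\delta$. Taking traces and using $w(1)=Z_\gamma$, we obtain
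\[
e^{-Z_\gamma/\delta}\Tr Y(1)=1+e^{-2Z_\gamma/\delta}+O(\delta)=1+O(\delta),
\]
because $\Re Z_\gamma>0$.
\end{proof}

\begin{thm}\label{thm:twistor}
Let $\nabla_\zeta$ be the real twistor line of a nilpotent $\SL(2,\C)$-Higgs bundle that is not fixed by the action of $\C^\times$. Then WKB curves exist, and each of them satisfies $\Re Z_\gamma>0$ and
\[
\lim_{\zeta\searrow0}\Tr\Hol_\gamma(\nabla_\zeta)\cdot\exp(-\zeta^{-1/2}Z_\gamma)=\pm1 .
\]
\end{thm}

\begin{proof}
As the Higgs bundle is not fixed, $\phi\neq0$. As $D_h$ is unitary, Lemma~\ref{lem:fixed} gives $q\not\equiv0$. Now apply Theorem~\ref{thm:general} to \eqref{eq:twistor}.
\end{proof}

\section{The case of the conformal limit}\label{sec:CL}

Let $(\delbar_E,\phi)$ be an $\SL(2,\C)$-Higgs bundle for which $(\delbar_0,\phi_0)=\lim_{\xi\to0}(\delbar_E,\xi\phi)$ is stable. Let $h_0$ be the harmonic metric of this limit and $D_0=\delbar_0+\partial_0$ its Chern connection. Collier and Wentworth \cite{CW19} show that, in a suitable gauge, the conformal limit of $(\delbar_E,\phi)$ is the flat family
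\[
\CL_\hbar=\hbar^{-1}\phi+D+\hbar\psi,\qquad D=\delbar_E+\partial_0,\quad\psi=\phi_0^{\dagger_{h_0}},
\]
and that in this gauge one of the following holds.
\begin{enumerate}
\item[(a)] $\phi_0=0$, and $\delbar_E=\delbar_0$ is a stable vector bundle.
\item[(b)] There is an $h_0$-orthogonal, $D_0$-parallel splitting $E=L_0\oplus M$ into line bundles in which
\[
\phi_0=\begin{pmatrix}0&b\\0&0\end{pmatrix}\neq0,\qquad
\phi=\begin{pmatrix}\ast&b\\ \ast&\ast\end{pmatrix},\qquad
\delbar_E=\delbar_0+\begin{pmatrix}0&0\\ \ast&0\end{pmatrix}.
\]
\end{enumerate}
A stable bundle has only scalar automorphisms, so in case (a) the pair is a fixed point only when $\phi=0$. Case (a) of the next statement is due to Schulz \cite{Sch22}, and case (b) to Dimakis--Schulz \cite{DS24}.

\begin{prop}
If $(\delbar_E,\phi)$ is nilpotent and not a $\C^\times$-fixed point, then the family $\CL_\hbar$ has $q\not\equiv0$. Hence Theorem~\ref{thm:general} applies to it.
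\end{prop}

\begin{proof}
In case (a) the connection $D=D_0$ is unitary, and Lemma~\ref{lem:fixed} applies.

In case (b) suppose that $q\equiv0$, so that $D$ preserves $L$. Since $\phi\wedge\psi$ has image in $L$, equation \eqref{eq:flat} shows that $D|_L$ has curvature $-\Tr(\phi\wedge\psi)$. The same argument for the flat family $\hbar^{-1}\phi_0+D_0+\hbar\psi$ shows that $D_0|_{L_0}$ has curvature $-\Tr(\phi_0\wedge\psi)$. The two traces are equal because $\psi$ is strictly lower triangular. Therefore $\deg L=\deg L_0=\deg(E/M)$.

The subbundle $M$ is holomorphic for $\delbar_E$, and $M\neq L$ because $b\neq0$. So $L\to E/M$ is a non-zero holomorphic map between line bundles of equal degree, hence an isomorphism. Thus $M$ is a holomorphic complement of $L$. By Lemma~\ref{lem:fixed} the pair is a fixed point, a contradiction.
\end{proof}

\begin{appendices}
\section{WKB curves via the pigeonhole principle}\label{app:loops}

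\begin{prop}\label{prop:loop}
Let $\lambda$ be a holomorphic $1$-form with finitely many zeros on a compact Riemann surface $\Sigma$. Then there is a closed ascending path in $\Sigma$.
\end{prop}

\begin{proof}
By the local normal form of a primitive of $\lambda$, every point of $\Sigma$ is the centre of a closed coordinate disc $\{|z|\le r\}$ on which $\lambda=d(z^m)$ for some $m\ge1$. Call the $m$ boundary points with $z^m=r^m$ the \emph{exits} of the disc. They are not zeros of $\lambda$.

Every interior point $x$ of the disc with $\lambda(x)\neq0$ is joined to an exit by an ascending path. Indeed, the real part increases strictly along the straight segment from $z(x)^m$ to $r^m$. If $m=1$, this segment is the required path. If $m>1$, then $z(x)\neq0$. Bend the segment slightly if it meets $0$, and lift it under $z\mapsto z^m$ starting at $x$.

Now cover $\Sigma$ by the interiors of finitely many such discs. They have finitely many exits in all. Each exit lies in the interior of one of the discs, so an ascending path leads from it to another exit. If we keep following these paths, some exit is visited twice. The path between the two visits is closed and ascending.
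\end{proof}

The condition $\Re\lambda(\dot\gamma)>0$ is open and convex in $\dot\gamma$, so the corners can be rounded if a smooth loop is wanted.
\end{appendices}

\end{document}
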